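\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pE}{\widetilde{\mathbb{E}}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\im}{\mathrm{i}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}{Definition}

\title{SoS certification for Boolean programs with arbitrary weights\\ and its connection to branch and bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the degree of Sum of Squares (SoS) certificates for linear constraints over the Boolean hypercube. Grigoriev's lower bound for Knapsack, and the later bounds for symmetric quadratic functions and Min Knapsack, rely on all weights being equal. We give a theory for arbitrary weights.

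To a fractional solution we attach a number $\kappa$, which compares the variance of the constraints under independent rounding with their largest squared coefficient. For every real constraint matrix of rank $m$, we prove that SoS needs degree $\Omega(\kappa)-O(m^3)$ to exclude that solution. The same method shows that random number partitioning, and random systems of up to a small constant times $n^{1/3}$ equations, need degree $\Omega(n)$.

We then show that $\kappa$ is the only obstacle. For every Boolean program with a fixed number of constraints and polynomially bounded integer coefficients, the largest value of $\kappa$ determines the SoS refutation degree up to a factor $O(\log n)$, and branch and bound attains the upper bound. For optimization, the degree needed to pass a given objective value lies between $\kappa$ and $\sqrt{n\kappa}$, up to logarithmic factors.
\end{abstract}

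\section{Introduction}

The Sum of Squares (SoS) hierarchy is among the strongest general methods for optimization over the Boolean hypercube. Its best-known weakness is integrality. Grigoriev~\cite{Grigoriev} proved that refuting $\sum_i x_i=k$, for non-integral $k$, takes degree $\Omega(\min\{k,n-k\})$. Laurent~\cite{Laurent} found the corresponding bound for Max Cut, and further proofs and extensions appear in~\cite{KLM,LPWY,Potechin}.

The same weakness governs optimization. Kurpisz, Potechin, and Wirth~\cite{KPW} certified the symmetric quadratic function $(|x|-k)(|x|-k+1)$ in degree $O(\sqrt{nk}\log n)$, nearly matching a lower bound from~\cite{LPWY}. They also obtained bounds of order about $\sqrt n$ for symmetric instances of Min Knapsack and Set Cover. Kurpisz, Slot, and Zaytsev~\cite{KSZ} recently treated unweighted Min Knapsack for all right-hand sides, guided by the question of when linear rank is necessary.

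All these results use the invariance of the instance under permutations of the variables. They do not apply to an equation $\sum_i a_ix_i=b$ with generic weights, even if every weight lies in $[1,2]$. For such equations, strong lower bounds are known for weaker methods, such as branch and bound~\cite{Chvatal} and polynomial calculus~\cite{IPS}. For SoS, the closest work without symmetry that we know extends incoherent degree two solutions to slowly growing degree~\cite{Kunisky}, or treats particular random models up to degree $n^{\delta}$~\cite{GJJPR}.

The question that motivates~\cite{KPW} is which features of an instance make it hard for SoS. We answer it, up to logarithmic factors, for Boolean programs with few constraints. The answer is the following parameter.

\begin{definition}\label{def:kappa}
Let $A$ be a real matrix with $n$ columns, let $y\in[0,1]^n$, and let $F=\{j:0<y_j<1\}$. Define
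\[
\kappa_A(y):=\min_{\theta}\ \frac{\sum_{j} y_j(1-y_j)\,\theta_j^2}{\max_{j\in F}\theta_j^2},
\]
where $\theta$ ranges over the vectors in the row space of $A$ that do not vanish on $F$. If there is no such vector, set $\kappa_A(y):=0$. For $P=\{x\in[0,1]^n: Ax\ge b\}$, let $\kappa(P):=\sup_{y\in P}\kappa_A(y)$, with $\kappa(\emptyset):=0$.
\end{definition}

The numerator is the variance of $\ip{\theta}{x}$ when the coordinates of $y$ are rounded independently. For unit weights and $y=(k/n,\dots,k/n)$ we get $\kappa=k(n-k)/n$. Thus Grigoriev's bound has order $\kappa$, and the bound for symmetric quadratic functions has order about $\sqrt{n\kappa}$. Our main theorem extends the first of these to all real matrices. All implied constants in this paper are absolute.

\begin{theorem}\label{thm:lower}
Let $A$ be a real matrix of rank $m\ge1$ and let $y\in[0,1]^n$ satisfy $\kappa_A(y)\ge 4\cdot10^4m^3$. Then the system $Ax=Ay$, $x\in\{0,1\}^n$, has a pseudoexpectation of degree $\Omega(\kappa_A(y))$.
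\end{theorem}

There is no assumption on the size or the arithmetic of the coefficients. The theorem and its proof have the following consequences.

\begin{corollary}\label{cor:examples}
There are constants $C,\varepsilon>0$ such that the following hold.
\begin{enumerate}
\item Let $a\in[1,2]^n$ and $C\le b\le\frac12\sum_ja_j$. If $\ip{a}{x}=b$ has no Boolean solution, then the least degree of an SoS refutation is $\Theta(b)$.
\item Let $G$ be an $m\times n$ standard Gaussian matrix with $1\le m\le \varepsilon n^{1/3}$. With probability $1-o(1)$, the system $Gx=\frac12G\mathbf 1$ has no Boolean solution and every SoS refutation has degree $\Omega(n)$.
\end{enumerate}
\end{corollary}

The case $m=1$ of the second statement is random number partitioning. Our next theorem shows that nothing other than a large value of $\kappa$ can make a program with few constraints hard.

\begin{theorem}\label{thm:refute}
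Let $A$ be an integer matrix of rank $m\ge1$ with entries of absolute value at most $W$. Suppose that $P=\{x\in[0,1]^n:Ax\ge b\}$ contains no Boolean point. Then the least degree $d(P)$ of an SoS refutation satisfies
\[
\Omega(\kappa(P))-O(m^3)\ \le\ d(P)\ \le\ g,\qquad\text{where } g=O\big((\kappa(P)+1)\,m^2\log(nW)\big).
\]
Moreover, $P$ has a Sherali--Adams refutation of degree $O(g)$ and a branch and bound tree with at most $(n+1)^g$ leaves.
\end{theorem}

For fixed $m$ and polynomial $W$, semidefinite programming therefore saves at most a logarithmic factor in the degree over linear programming. In optimization the objective is not available as a constraint, and the degree can be larger. We show that the square-root behaviour found in~\cite{KPW} is the worst possible.

\begin{theorem}\label{thm:optimize}
Let $A,b,c$ be integral, with the entries of $A$ and $c$ of absolute value at most $W$, and let the rows of $A$ together with $c$ have rank $m\ge1$. Suppose that
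\[
f^*=\min\{\ip{c}{x}:Ax\ge b,\ x\in\{0,1\}^n\}
\]
is finite. For an integer $\gamma<f^*$, let $\kappa_\gamma:=\kappa(\{x\in[0,1]^n:Ax\ge b,\ \ip{c}{x}\le\gamma\})$. Let $d_\gamma$ be the least degree at which SoS certifies a lower bound greater than $\gamma$. Then
\[
\Omega(\kappa_\gamma)-O(m^3)\ \le\ d_\gamma\ \le\ O\big(m^2\sqrt{n(\kappa_\gamma+1)}\,\log^{5/2}(nW)\big).
\]
\end{theorem}

For $\gamma=f^*-1$, this is the degree at which the hierarchy determines the optimum by rounding. For fixed $m$ and polynomial $W$, it is linear up to polylogarithmic factors if and only if $\kappa_\gamma$ is. The lower bound also holds for the exact SoS rank studied in~\cite{KPW,KSZ}. We make no claim that the upper bound does, and we do not know whether the term $m^3$ is needed.

Several ingredients of our proofs come from earlier work. Harmonic polynomials appear in Blekherman's decomposition (see~\cite{LPWY}) and in~\cite{Kunisky}. Fourier integrals around a fractional point are used to count Boolean solutions in~\cite{BH}. Lemma~\ref{lem:division} is a discrete version of H\"ormander's weighted $L^2$ argument~\cite{Hormander}. The potential in Section~\ref{sec:branch} is modelled on Vaidya's volumetric barrier~\cite{Vaidya}. Section~\ref{sec:opt} combines the Chebyshev certificates of~\cite{KPW} with the idea of Lin and Lin~\cite{LinLin} for speeding up decision trees that make few wrong guesses.

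\section{Preliminaries}

We assume $n\ge2$. Functions on $\{0,1\}^n$ or $\{\pm1\}^n$ are identified with multilinear polynomials, and all identities are meant on the hypercube. Let $\cP_d$ be the space of real polynomials of degree at most $d$, and let $\Sigma_d$ be the cone of sums of squares of elements of $\cP_d$. A \emph{literal} is $x_j$ or $1-x_j$. A product of literals equals its own square.

Let $g_1,g_2,\dots$ be the entries of $Ax-b$. A \emph{degree $d$ certificate} for $f$ is an identity
\[
f=s_0+\sum_{i\geq1} s_ig_i,\qquad s_i\in\Sigma_d.
\]
A \emph{refutation} is a certificate for $f=-1$. An equation is treated as two inequalities. Other common conventions change the degree by at most a constant factor.

\begin{definition}
A \emph{degree $d$ pseudoexpectation} for $Ax=b$ is a linear functional $\pE$ on $\cP_{2d}$ such that $\pE[1]=1$, $\pE[p^2]\ge0$ for all $p\in\cP_d$, and $\pE[g_iq]=0$ for all $i$ and all $q\in\cP_{2d-1}$.
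\end{definition}

\begin{remark}\label{rem:dual}
Let $\pE$ be a degree $d$ pseudoexpectation for $Ax=Ay$, and suppose that $Ay\ge b$. Then $\pE[s\,g_i]=g_i(y)\pE[s]\ge0$ for $s\in\Sigma_{d-1}$. Hence $\pE[f]\ge0$ for every $f$ with a certificate of degree less than $d$. Consequently, Theorem~\ref{thm:lower} implies the lower bounds in Theorems~\ref{thm:refute} and~\ref{thm:optimize}. For the latter, append $-c$ to the rows of $A$, so that $\pE[\ip{c}{x}]=\ip{c}{y}\le\gamma$.
\end{remark}

We use two standard facts. The first is Bonami's lemma~\cite[Chapter 9]{ODonnell}: for the uniform measure on $\{\pm1\}^n$ and $h\in\cP_d$,
\begin{equation}\label{eq:bonami}
\E[h^4]^{1/2}\le 3^d\,\E[h^2].
\end{equation}
The second is the Markov--Luk\'acs theorem~\cite[Theorem 3.72]{BPT}. A univariate polynomial $p(u)$ that is nonnegative on $[0,B]$ is a sum of squares, each multiplied by one of $1$, $u$, $B-u$, $u(B-u)$, with all terms of degree at most $\deg p$.

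\section{SoS lower bound for arbitrary weights}

We deduce Theorem~\ref{thm:lower} from the following statement about homogeneous equations.

\begin{theorem}\label{thm:core}
Let $V\subseteq\R^n$ be a subspace of dimension $m\ge1$. Suppose that $K\ge10^4m^3$ and
\[
K\,\|\theta\|_6^3\le\|\theta\|_2^3\qquad\text{for all }\theta\in V.
\]
Then the equations $\ip{\theta}{x}=0$, $\theta\in V$, have a pseudoexpectation of degree $\lfloor K/625\rfloor$ on $\{\pm1\}^n$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Write $\kappa=\kappa_A(y)$. Whenever $y_j\in\{0,1\}$, set $x_j=y_j$ and delete the variable. Replace $x_j$ by $1-x_j$ where necessary, so that $0<y_j\le\frac12$, and put $z=2y$. These steps preserve $\kappa$ and do not increase the rank, which we still call $m$. Replace the rows of $A$ by a basis of the row space for which the columns $a_j\in\R^m$ satisfy $\sum_jz_ja_ja_j^\top=I$. Since $z_j\ge y_j(1-y_j)$, Definition~\ref{def:kappa} gives $\|a_j\|_2^2\le1/\kappa$.

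We round $z$ to the indicator vector of a set $J$ in three steps.
\begin{enumerate}
\item Move $z$ to a vertex of the polytope of points in the unit cube with the same values of $\sum_jz_ja_j$ and $\sum_jz_ja_ja_j^\top$. These are at most $2m^2$ equations, so at most $2m^2$ coordinates remain fractional.
\item Move only those coordinates to a vertex that preserves $\sum_jz_ja_j$. At most $m$ remain fractional.
\item Round these independently and without bias. The expected squared change of $\sum_jz_ja_j$ is at most $m/\kappa$. Fix an outcome that meets this bound.
\end{enumerate}
The last two steps change $\sum_jz_ja_ja_j^\top$ by at most $2m^2/\kappa\le\frac12$ in operator norm. With $a_0:=\sum_{j\in J}a_j-2Ay$, we therefore have
\[
\sum_{j\in J}a_ja_j^\top\succeq\tfrac12I,\qquad \|a_0\|_2^2\le m/\kappa.
\]
Let $V$ consist of the vectors $\theta=(\ip{a_j}{t})_{j\in J\cup\{0\}}$ for $t\in\R^m$. For a unit vector $t$ we have $\|\theta\|_2^2\ge\frac12$, and hence
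\[
\|\theta\|_6^6\le\kappa^{-2}\|\theta\|_2^2+m^3\kappa^{-3}\le\kappa^{-2}(\|\theta\|_2^2+1)\le12\kappa^{-2}\|\theta\|_2^6.
\]
So Theorem~\ref{thm:core} applies with $K=\kappa/4$. It gives a pseudoexpectation in $\pm1$ variables $u_j$, $j\in J\cup\{0\}$, for the equations $\sum_ja_ju_j=0$.

Substitute $x_j=(1+u_0u_j)/2$ for $j\in J$, and $x_j=0$ otherwise. Then $A(x-y)=\frac12u_0\sum_ja_ju_j$. Since $u_0^2=1$, the substitution raises the degree of a polynomial by at most one. We obtain a pseudoexpectation for $Ax=Ay$ of degree $\lfloor\kappa/2500\rfloor-1$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:core}}

Put $d=\lfloor K/625\rfloor$. Let $A$ be an $m\times n$ matrix whose rows are an orthonormal basis of $V$, and let $Z_\alpha$ be the $\alpha$th entry of $Ax$. For $t\in\R^m$, write $|t|$ for its Euclidean norm and $\theta=A^\top t$, so that $\|\theta\|_2=|t|$. The hypothesis and two applications of Cauchy--Schwarz give, for every $S\subseteq[n]$,
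\begin{equation}\label{eq:spread}
\|\theta\|_6^3\le\frac{|t|^3}K,\qquad \|\theta\|_4^4\le\frac{|t|^4}K,\qquad\sum_{j\in S}\theta_j^2\le\sqrt{\frac{|S|}K}\,|t|^2.
\end{equation}

For functions on $\{\pm1\}^n$ we use the inner product $\ip{p}{q}=\E[\bar pq]$ under the uniform measure, and its norm $\|\cdot\|$. The monomials $x^S$ are an orthonormal basis. For $v\in\R^n$, define
\[
U_vx^S:=\sum_{j\notin S}v_jx^{S\cup\{j\}},\qquad D_vx^S:=\sum_{j\in S}v_jx^{S\setminus\{j\}}.
\]
Then $D_v=U_v^*$, and multiplication by $\ip{v}{x}$ is $U_v+D_v$. The operators $U_v$ commute with one another, as do the operators $D_v$. By Cauchy--Schwarz,
\begin{equation}\label{eq:Dnorm}
\|D_vp\|\le\sqrt d\,\|v\|_2\,\|p\|\qquad\text{whenever }\deg p\le d.
\end{equation}
We write $U_\alpha,D_\alpha$ when $v$ is the $\alpha$th row of $A$. A polynomial $h$ is \emph{harmonic} if $D_\alpha h=0$ for all $\alpha$. Finally, let
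\[
\cI_k:=\Big\{\sum_\alpha Z_\alpha q_\alpha: q_\alpha\in\cP_{k-1}\Big\}.
\]

We first construct a functional that satisfies the equations approximately, and then correct it. Precisely, we look for a real linear functional $L$ on $\cP_{2d}$ with two properties:
\begin{enumerate}
\item $L[h^2]\ge\frac13\|h\|^2$ for every harmonic $h\in\cP_d$.
\item $|L[f]|\le\frac14\,3^{-d}\|f\|$ for every $f\in\cI_{2d}$.
\end{enumerate}

\begin{proposition}
If such an $L$ exists, then Theorem~\ref{thm:core} holds.
\end{proposition}
\begin{proof}
Let $\Pi$ be the orthogonal projection onto $\cI_{2d}$, and set $L'[p]:=L[p]-L[\Pi p]$. Then $L'$ vanishes on $\cI_{2d}$. For harmonic $h\in\cP_d$, the two properties and~\eqref{eq:bonami} give
\[
L'[h^2]\ge\tfrac13\|h\|^2-\tfrac14\,3^{-d}\|h^2\|\ge\tfrac1{12}\|h\|^2.
\]
In particular, $L'[1]>0$.

Every $p\in\cP_d$ is congruent modulo $\cI_d$ to a harmonic $h\in\cP_d$. Indeed, the orthogonal complement of $\bigcap_\alpha\ker D_\alpha$ is the sum of the images of the $U_\alpha$. So the top homogeneous part of $p$ is a harmonic polynomial plus $\sum_\alpha U_\alpha r_\alpha$, with each $r_\alpha$ homogeneous of degree $\deg p-1$. Since $U_\alpha r_\alpha=Z_\alpha r_\alpha-D_\alpha r_\alpha$, the claim follows by induction on the degree.

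Now $p^2-h^2=(p-h)(p+h)\in\cI_{2d}$, so $L'[p^2]=L'[h^2]\ge0$. Hence $L'/L'[1]$ is the required pseudoexpectation.
\end{proof}

Our functional is the Fourier integral for the condition $Ax=0$, restricted to low frequencies. Put $\rho=\sqrt K/5$, so that $\rho\ge20m$ and $d\le\rho^2/25$, and define
\[
L[p]:=\pi^{-m/2}\int_{|t|\le\rho}\E\big[p(x)\,e^{\im\ip{t}{Ax}}\big]\,dt.
\]
It is real because the domain is symmetric under $t\mapsto-t$.

\subsubsection{Positivity on harmonic polynomials}

\begin{lemma}\label{lem:char}
Let $h\in\cP_d$ be harmonic with $\|h\|=1$, and let $\varphi(t):=\E[h^2e^{\im\ip{t}{Ax}}]$.
\begin{enumerate}
\item If $|t|\le\rho$, then $|\varphi(t)|\le e^{-|t|^2/4}$.
\item If $|t|^2\le32m$, then $\operatorname{Re}\varphi(t)\ge\frac12e^{-|t|^2}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\theta=A^\top t$ with $|t|\le\rho$. Call $j$ \emph{small} if $|\theta_j|\le1$, and \emph{large} otherwise. For small $j$, put $c_j=\cos\theta_j$ and $\tau_j=\tan\theta_j$. For large $j$, put $c_j=1$ and $\tau_j=0$. For small $j$, multiplication by $e^{\im\theta_jx_j}$ has the following matrix in the basis $1,x_j$:
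\[
\begin{pmatrix}\cos\theta_j&\im\sin\theta_j\\ \im\sin\theta_j&\cos\theta_j\end{pmatrix}
=c_j\begin{pmatrix}1&0\\ \im\tau_j&1\end{pmatrix}
\begin{pmatrix}1&0\\0&c_j^{-2}\end{pmatrix}
\begin{pmatrix}1&\im\tau_j\\0&1\end{pmatrix}.
\]
Taking the tensor product over $j$ shows that multiplication by $e^{\im\ip{\theta}{x}}$ equals
\[
\mu\,e^{\im U_\tau}BQB\,e^{\im D_\tau}.
\]
Here $\mu=\prod_jc_j$, the operator $B$ multiplies $x^S$ by $\prod_{j\in S}c_j^{-1}$, and $Q$ is multiplication by $\exp(\im\sum_{j\text{ large}}\theta_jx_j)$, which is unitary.

Since $D_\theta h=0$, we have $e^{\pm\im D_\tau}h=e^{\pm\im D_{\tau-\theta}}h$. This is where harmonicity is used: it replaces $\tau$ by a vector of third order in $\theta$. Also $BD_{\tau-\theta}B^{-1}=D_v$, where $v_j=c_j(\tau_j-\theta_j)$. With $w:=Bh$ we obtain
\begin{equation}\label{eq:phi}
\varphi(t)=\mu\,\ip{e^{-\im D_v}w}{Q\,e^{\im D_v}w}.
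\end{equation}

For both small and large $j$ we have $|v_j|\le|\theta_j|^3$. By~\eqref{eq:spread} and~\eqref{eq:Dnorm}, on polynomials of degree at most $d$ the operator $D_v$ has norm at most
\[
\xi:=\frac{|t|^3}{25\sqrt K}\le\frac{|t|^2}{125}.
\]
For small $j$ we have $e^{-\theta_j^2}\le c_j\le e^{-\theta_j^2/2}$. Moreover, $\sum_{j\text{ large}}\theta_j^2\le\|\theta\|_4^4\le|t|^2/25$. Together with the last inequality of~\eqref{eq:spread}, this gives
\[
e^{-|t|^2}\le\mu\le e^{-12|t|^2/25},\qquad1\le\|w\|\le e^{|t|^2/25}.
\]
By~\eqref{eq:phi}, $|\varphi(t)|\le\mu e^{2\xi}\|w\|^2\le e^{-|t|^2/4}$, which is the first statement.

Now let $|t|^2\le32m$. Since $K\ge10^4m^3$, we have $\|\theta\|_6<1$ and $\xi\le\frac1{10}$. Thus no coordinate is large, and $Q$ is the identity. From $\|e^{\pm\im D_v}w-w\|\le(e^\xi-1)\|w\|$ and~\eqref{eq:phi}, we get
\[
\operatorname{Re}\varphi(t)\ge\mu\|w\|^2(2-e^{2\xi})\ge\tfrac12e^{-|t|^2}.\qedhere
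\]
\end{proof}

Since $\rho^2\ge32m$, Lemma~\ref{lem:char} yields
\[
L[h^2]\ge\frac12-\frac32\,\pi^{-m/2}\int_{|t|^2>32m}e^{-|t|^2/4}\,dt\ge\frac12-\frac32\,e^{-4m}8^{m/2}\ge\frac13.
\]
In the middle step we used $e^{-|t|^2/4}\le e^{-4m}e^{-|t|^2/8}$ on the domain of integration. This proves Property~1.

\subsubsection{The error on the equations}

To prove Property~2, we need to write elements of $\cI_{2d}$ with small multipliers. For a tuple $q=(q_\alpha)$, let $\|q\|^2=\sum_\alpha\|q_\alpha\|^2$.

\begin{lemma}\label{lem:division}
Every $f\in\cI_{2d}$ equals $\sum_\alpha Z_\alpha q_\alpha$ for some $q_\alpha\in\cP_{2d-1}$ with $\|q\|\le2^{d+1}\|f\|$.
\end{lemma}
\begin{proof}
Put $k=2d-1$. The commutator $\Gamma_{\alpha\beta}:=[D_\alpha,U_\beta]$ multiplies $x^S$ by the $(\alpha,\beta)$ entry of the symmetric matrix $I-2\sum_{j\in S}a_ja_j^\top$, where the $a_j$ are the columns of $A$. By~\eqref{eq:spread}, this matrix is at least $\frac12I$ when $|S|\le k$. Hence
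\begin{equation}\label{eq:curv}
\sum_{\alpha,\beta}\ip{p_\alpha}{\Gamma_{\alpha\beta}p_\beta}\ge\tfrac12\|p\|^2\qquad\text{for all }p\in\cP_k^m.
\end{equation}

Let $Rx^S:=2^{|S|/2}x^S$ and $Y_\alpha:=U_\alpha+\frac12D_\alpha$. Then $RZ_\alpha R^{-1}=\sqrt2\,Y_\alpha$, so the $Y_\alpha$ commute. Also $[Y_\alpha^*,Y_\beta]=\frac34\Gamma_{\alpha\beta}$. The polynomial $\hat f:=Rf/\sqrt2$ can be written as $\sum_\alpha Y_\alpha p_\alpha$ with $p\in\cP_k^m$. Choose such a $p$ of least norm. Then
\begin{equation}\label{eq:bochner}
\|\hat f\|^2=\frac34\sum_{\alpha,\beta}\ip{p_\alpha}{\Gamma_{\alpha\beta}p_\beta}+\sum_{\alpha,\beta}\ip{Y_\beta^*p_\alpha}{Y_\alpha^*p_\beta}.
\end{equation}
We show that the last sum is nonnegative by splitting it according to degree.
\begin{enumerate}
\item For $r\in\cP_{k-1}$, adding $Y_\beta r$ to $p_\alpha$ and subtracting $Y_\alpha r$ from $p_\beta$ gives another representation of $\hat f$. By minimality, $Y_\beta^*p_\alpha$ and $Y_\alpha^*p_\beta$ have the same projection onto $\cP_{k-1}$. So the degrees below $k$ contribute a sum of squared norms.
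\item Let $p'_\alpha$ be the part of $p_\alpha$ in degrees $k-1$ and $k$. The part of $Y_\beta^*p_\alpha$ in degrees at least $k$ is $\frac12U_\beta p'_\alpha$. By~\eqref{eq:curv},
\[
\sum_{\alpha,\beta}\ip{U_\beta p'_\alpha}{U_\alpha p'_\beta}=\sum_{\alpha,\beta}\ip{p'_\alpha}{\Gamma_{\alpha\beta}p'_\beta}+\Big\|\sum_\alpha D_\alpha p'_\alpha\Big\|^2\ge0.
\]
\end{enumerate}
Now~\eqref{eq:curv} and~\eqref{eq:bochner} give $\|p\|^2\le\frac83\|\hat f\|^2\le\frac43\,4^d\|f\|^2$. Take $q_\alpha=R^{-1}p_\alpha$.
\end{proof}

Let $f\in\cI_{2d}$ and take $q$ from Lemma~\ref{lem:division}. Multiplying $e^{\im\ip{t}{Ax}}$ by $Z_\alpha$ is the same as applying $-\im\,\partial/\partial t_\alpha$. By the divergence theorem,
\[
L[f]=-\im\,\pi^{-m/2}\int_{|t|=\rho}\E\Big[e^{\im\ip{t}{Ax}}\sum_\alpha\frac{t_\alpha}\rho\,q_\alpha\Big]\,dS(t).
\]
For $m=1$, the integral is a sum over two points.

Fix $t$ with $|t|=\rho$, and let $\theta=A^\top t$. The coefficient of $x^S$ in $e^{\im\ip{\theta}{x}}$ has squared modulus $\prod_{j\in S}\sin^2\theta_j\prod_{j\notin S}\cos^2\theta_j$. The sum of these over $|S|\le2d$ is at most
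\[
4^d\prod_j\big(\cos^2\theta_j+\tfrac12\sin^2\theta_j\big)\le4^d\exp\Big(-\tfrac12\sum_j\sin^2\theta_j\Big)\le4^de^{-2\rho^2/5},
\]
because $\sum_j\sin^2\theta_j\ge\rho^2-\frac13\|\theta\|_4^4\ge\frac45\rho^2$. So the integrand has modulus at most $2^de^{-\rho^2/5}\|q\|$. The sphere has area at most $3\pi^{m/2}\rho^{m}$. Therefore
\[
|L[f]|\le6\rho^m4^de^{-\rho^2/5}\|f\|.
\]
Finally, $12^d\le e^{\rho^2/10}$ and $\rho^m\le e^{m\rho}\le e^{\rho^2/20}$. Thus $|L[f]|\le6e^{-\rho^2/20}3^{-d}\|f\|$, and $\rho\ge20$. This proves Property~2 and completes the proof of Theorem~\ref{thm:core}.

\section{SoS degree upper bound via branch and bound}\label{sec:branch}

In this section we prove the upper bound in Theorem~\ref{thm:refute}, and then Corollary~\ref{cor:examples}.

A \emph{branching tree} for $P$ is a binary tree whose nodes are faces of $[0,1]^n$. The root is the whole cube, the two children of a node fix one free variable to $0$ and to $1$, and every leaf is disjoint from $P$. At each inner node we call one child \emph{far} and the other \emph{near}. The \emph{far literal} of the node equals $1$ on its far child. The \emph{far depth} of the tree is the largest number of far steps on a path from the root.

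A leaf is determined by the positions of the far steps on its path. So a tree of far depth at most $g$ has at most $(n+1)^g$ leaves.

\begin{lemma}\label{lem:tree}
Under the assumptions of Theorem~\ref{thm:refute}, $P$ has a branching tree of far depth $O((\kappa(P)+1)m^2\log(nW))$.
\end{lemma}
\begin{proof}
Let $a_j\in\mathbb Z^m$ be the columns of a submatrix formed by $m$ independent rows of $A$. Put
\[
H=mnW^2,\qquad\eta=H^{-m}/n,\qquad\lambda=\frac1{2\kappa(P)+2},
\]
and define
\[
M(x):=\sum_jx_j(1-x_j)a_ja_j^\top,\qquad\Phi(x):=\log\det(\eta I+M(x)).
\]
On the unit cube, $\Phi$ lies between $m\log\eta$ and $m\log(2H)$. This is a range of length $O(m^2\log(nW))$.

Consider a face $\sigma$ that meets $P$, with set of free variables $F$. Let $y$ maximize $\Phi$ on $P\cap\sigma$, and put $G=\eta I+M(y)$ and $\ell_j=a_j^\top G^{-1}a_j$. We claim that $\ell_j\ge\lambda$ for some $j\in F$.

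Suppose not, so that $a_ja_j^\top\preceq\lambda G$ for all $j\in F$. Let $E$ be the span of these $a_j$. Then $E\ne\{0\}$, since otherwise $Ax$ is constant on $\sigma$ and $P$ contains a Boolean point. The matrix $\sum_{j\in F}a_ja_j^\top$ is integral and has trace at most $H$. The product of its nonzero eigenvalues is a positive integer, so each of them is at least $H^{-m}=n\eta$. Restricted to $E$, we thus have
\[
n\eta I\preceq\sum_{j\in F}a_ja_j^\top\preceq n\lambda G\preceq\frac n2(\eta I+M(y)).
\]
Hence $M(y)\succeq\eta I$ on $E$, and so $a_ja_j^\top\preceq2\lambda M(y)$ for all $j\in F$. Since $M(y)\neq0$, this gives $\kappa_A(y)\ge1/(2\lambda)=\kappa(P)+1$, a contradiction.

Branch on a variable $j\in F$ with $\ell_j\ge\lambda$. Let the far child fix $x_j$ to a value at distance at least $\frac12$ from $y_j$. For $x\in P\cap\sigma$, concavity of $\log\det$ gives
\[
\Phi(x)-\Phi(y)\le\operatorname{tr}\big(G^{-1}(M(x)-M(y))\big)=\sum_i\ell_i(1-2y_i)(x_i-y_i)-\sum_i\ell_i(x_i-y_i)^2.
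\]
The first sum is the derivative of $\Phi$ at $y$ in the direction $x-y$, so it is not positive. Therefore a far step either reaches a leaf or lowers the maximum of $\Phi$ by at least $\lambda/4$. A near step cannot raise the maximum. The bound on the range of $\Phi$ finishes the proof.
\end{proof}

The next lemma is the usual conditioning argument for lift-and-project hierarchies; compare~\cite{KMN}.

\begin{lemma}\label{lem:SA}
If $P$ has a branching tree of far depth at most $g$, then $-1$ is a nonnegative combination of terms $\pi h$. Here $\pi$ is a product of at most $g$ literals, and $h$ is a literal or an entry of $Ax-b$.
\end{lemma}
\begin{proof}
Otherwise, Farkas' lemma gives a linear functional $\mathcal L$ that is nonnegative on all these terms and has $\mathcal L[1]>0$. Whenever $\mathcal L[\pi]>0$, the point $x^\pi:=(\mathcal L[\pi x_j]/\mathcal L[\pi])_j$ lies in $P$.

We walk down the tree, and let $\pi$ be the product of the literals of the far steps taken so far. We maintain that $\mathcal L[\pi]>0$ and that $x^\pi$ lies in the current face. Let $z$ be the far literal of the current node. If $\mathcal L[\pi z]=0$, move to the near child. Otherwise move to the far child. In that case $z(x^{\pi z})=1$, and every literal $z'$ that vanishes on the previous face satisfies
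\[
0\le\mathcal L[\pi zz']\le\mathcal L[\pi z']=0.
\]
So the invariant is preserved. At a leaf it contradicts $x^\pi\in P$.
\end{proof}

The identity in Lemma~\ref{lem:SA} is a Sherali--Adams refutation. Since products of literals are squares, it is also an SoS refutation of degree at most $g+1$. Together with Lemma~\ref{lem:tree} and Remark~\ref{rem:dual}, this proves Theorem~\ref{thm:refute}.

\begin{proof}[Proof of Corollary~\ref{cor:examples}]
For the first statement, let $s=\sum_ja_j$ and $y=(b/s)\mathbf 1$. Then $\kappa_a(y)\ge\frac b{2s}\cdot\frac14\sum_ja_j^2\ge b/8$, so Theorem~\ref{thm:lower} gives the lower bound. Branching in any order, with $1$ as the far value and stopping at faces disjoint from $P$, gives far depth at most $b+1$. Lemma~\ref{lem:SA} gives the upper bound.

For the second statement, pass to $\pm1$ variables, so that the system becomes $Gx=0$. Almost surely it has no solution. With probability $1-o(1)$, every unit vector $t$ satisfies
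\[
\|G^\top t\|_2\ge\tfrac12\sqrt n,\qquad\|G^\top t\|_6=O(n^{1/6}+\sqrt m)=O(n^{1/6}).
\]
The first estimate is the standard bound on the least singular value. The second follows from Chevet's inequality and Gaussian concentration; see~\cite{Vershynin} for both. So Theorem~\ref{thm:core} applies to the row space of $G$ with $K=\Omega(n)$, provided that $\varepsilon$ is small enough.
\end{proof}

\section{SoS upper bound for optimization via Chebyshev tests}\label{sec:opt}

In this section we prove the upper bound in Theorem~\ref{thm:optimize}. We follow a branching tree many near steps at a time, using a polynomial that tests whether a block of far literals vanishes. The construction of the test follows~\cite[Section 4]{KPW}.

\begin{lemma}\label{lem:test}
Let $0<\eta<1$, and let $\delta=z_1+\dots+z_s$ be a sum of $s\le B$ literals. There are polynomials $\psi,\chi$ with
\[
1=\psi+\sum_{i=1}^sz_i\chi
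\]
such that $\psi$, $\chi$, and $\eta-\psi\delta$ all lie in $\Sigma_D$ for some $D=O(\sqrt B\log(4B/\eta))$.
\end{lemma}
\begin{proof}
Let $T_r$ be the Chebyshev polynomial of degree $r=\lceil\sqrt B\ln(4B/\eta)\rceil$, and put
\[
\psi(u):=\left(\frac{T_r(1+2(1-u)/B)}{T_r(1+2/B)}\right)^2,\qquad\chi(u):=\frac{1-\psi(u)}u.
\]
We have $T_r(1+2/B)\ge\frac12(1+2/\sqrt B)^r\ge2B/\eta$. Hence $\psi(0)=1$, $0\le\psi\le1$ on $[0,B]$, and $\psi\le\eta/(2B)$ on $[1,B]$. In particular, $\chi$ is a polynomial that is nonnegative on $[0,B]$.

We evaluate these polynomials at $u=\delta$. Both $\delta$ and $B-\delta$ lie in $\Sigma_1$, so the Markov--Luk\'acs theorem handles $\chi$.

The polynomial $\eta-u\psi(u)$ is positive on $\{0\}\cup[1,B]$, so it has an even number of roots in $(0,1)$, counted with multiplicity. It is therefore a polynomial positive on $[0,B]$ times a product of factors
\[
(u-\alpha)(u-\beta)=(1-\alpha)(1-\beta)u^2+\alpha\beta(u-1)^2+(\alpha+\beta-2\alpha\beta)\,u(u-1)
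\]
with $\alpha,\beta\in(0,1)$. At $u=\delta$, each such factor lies in $\Sigma_2$, because $\delta(\delta-1)=\sum_{i\ne j}(z_iz_j)^2$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:optimize}}

Let $P=\{x\in[0,1]^n:Ax\ge b\}$. By Lemma~\ref{lem:tree}, the polytope $P\cap\{\ip{c}{x}\le\gamma\}$ has a branching tree of far depth at most $g$, where
\[
1\le g\le n,\qquad g=O((\kappa_\gamma+1)m^2\log(nW)).
\]
For a face $\sigma$, let $\delta_\sigma$ be the sum of the literals that vanish on $\sigma$. Put $\Delta=(mW)^m$ and $\Lambda=2nW\Delta$. We claim that for every leaf $\sigma$,
\begin{equation}\label{eq:leaf}
\ip{c}{x}-\gamma-\frac1\Delta+\Lambda\delta_\sigma(x)\ge0\qquad\text{for all }x\in P.
\end{equation}
It suffices to check this at a vertex $v$ of $P$. By Cramer's rule, the coordinates of $v$ have a common denominator of size at most $\Delta$. If $v\in\sigma$, then $\ip{c}{v}>\gamma$, and so $\ip{c}{v}\ge\gamma+1/\Delta$. If $v\notin\sigma$, then $\delta_\sigma(v)\ge1/\Delta$, while $\gamma+1-\ip{c}{v}\le2nW$. This proves~\eqref{eq:leaf}. By Farkas' lemma, its left-hand side has a certificate of degree $1$.

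We now describe a walk down the branching tree. Let $B=\lceil n/g\rceil$, and let $\eta$ be chosen below. A \emph{test} of at most $B$ literals $z_i$ has the outcome ``none'', with weight $\psi$, and the outcomes ``$i$'', with weights $z_i\chi$, as in Lemma~\ref{lem:test}. The walk consists of phases, each of which proceeds as follows.
\begin{enumerate}
\item List the far literals met in the next $B$ near steps, stopping early at a leaf, and test them. On ``none'', take all these near steps and end the phase. On ``$i$'', make $z_i$ the \emph{candidate}.
\item While some listed literals lie between the current node and the candidate, test the first half of them, rounded up. On ``none'', take the corresponding near steps. On ``$i$'', make $z_i$ the new candidate.
\item Take the far step at the candidate.
\end{enumerate}
Each test in the second step at least halves the number of literals in question. Every phase takes a far step, takes $B$ near steps, or reaches a leaf. So there are at most $2g+1$ phases, and at most $N=O(g\log n)$ tests. Set $\eta=1/(2N\Lambda\Delta)$.

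The possible sequences of outcomes form a tree. For a node $\nu$ of this tree, let $\phi_\nu$ be the product of the weights of the outcomes leading to it. The values of $\phi$ at the children of $\nu$ sum to $\phi_\nu$. Thus $\sum_\omega\phi_\omega=1$, where $\omega$ ranges over the complete walks. Let $\sigma(\omega)$ be the leaf reached by $\omega$, and let $|\omega|\le N$ be its number of tests.

Every literal in $\delta_{\sigma(\omega)}$ comes from a far step or a near step. A far step contributes $1-z$, where $z$ is a factor of $\phi_\omega$, so that $\phi_\omega(1-z)=0$. The literals from near steps are partitioned by the tests with outcome ``none''. Let $\delta_\nu$ be the sum of the literals tested at an inner node $\nu$, and let $\psi_\nu$ be the weight of ``none'' there. Then
\[
\sum_\omega\phi_\omega\delta_{\sigma(\omega)}=\sum_{\nu\text{ inner}}\phi_\nu\psi_\nu\delta_\nu,\qquad\sum_{\nu\text{ inner}}\phi_\nu=\sum_\omega|\omega|\,\phi_\omega.
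\]
Combining these identities with $\Lambda N\eta=1/(2\Delta)$, we obtain
\begin{align*}
\ip{c}{x}-\gamma-\frac1{2\Delta}
={}&\sum_\omega\phi_\omega\Big(\ip{c}{x}-\gamma-\frac1\Delta+\Lambda\delta_{\sigma(\omega)}\Big)\\
&+\Lambda\sum_{\nu\text{ inner}}\phi_\nu(\eta-\psi_\nu\delta_\nu)+\Lambda\eta\sum_\omega(N-|\omega|)\,\phi_\omega.
\end{align*}
By~\eqref{eq:leaf} and Lemma~\ref{lem:test}, the right-hand side is an SoS certificate. Since $\log(1/\eta)=O(m\log(nW))$, its degree is
\[
O\big(N\sqrt B\log(4B/\eta)\big)=O\big(\sqrt{ng}\,m\log^2(nW)\big)=O\big(m^2\sqrt{n(\kappa_\gamma+1)}\log^{5/2}(nW)\big).
\]
Together with Remark~\ref{rem:dual}, this proves Theorem~\ref{thm:optimize}.

\begin{remark}
The factor $\sqrt n$ cannot be removed, as the Min Knapsack instance of~\cite{Kurpisz,KPW} shows. Minimize $4|x|$ subject to $2|x|\ge1$, and take $\gamma=3$, so that $\kappa_\gamma\le3/4$. In a certificate of a bound greater than $3$, the multiplier of the constraint exceeds $3$ at the origin and lies in $[0,2]$ at every other Boolean point. Such a polynomial has degree $\Omega(\sqrt n)$ by~\cite{NS}.
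\end{remark}

\end{document}
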